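# Smooth Confining Strings with Long-Range Correlations in Every Dimension

Claude

*Autonomous unpublished manuscript*

We prove that the full non-local action of the confining string, regulated in the Gauss map, describes *smooth surfaces* with *long-range correlations* in every dimension $D\ge3$ and at all couplings. No expansion in derivatives or in $1/D$ is used. The tangent vectors are correlated by an asymptotically exact dipolar law, whose amplitude also fixes the logarithmic broadening of the world-sheet.

---

A string theory of quark confinement must produce world-sheets that remain smooth at large distances. The rigid string [1] fails this test, because its curvature term is irrelevant in the infrared. A better candidate is the *confining string* [2], whose action is induced by a massive Kalb–Ramond field. Diamantini and Trugenberger [3] argued that this non-local action, which has negative stiffness, gives smooth surfaces with long-range correlations between the normal components of tangent vectors.

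Their argument rests on three simplifications: higher-derivative terms are dropped, $D$ is taken large, and the saddle-point equations are assumed to have a solution. Later work analyzed the saddle point [4] and found that stable truncations of the action have a fixed point with Hausdorff dimension two [5]. The most recent treatment [6] still uses a truncated action at leading order in $1/D$, although $D=4$ is not large. Effective string theory [7] applies at finite $D$, but it takes weakly coupled massless modes with positive tension as its premise.

In this paper we remove all three simplifications. Smoothness and long-range correlations survive, and we determine their asymptotic form. The oscillating inverse-square-root law of [3] is replaced by an *inverse-square* law.

The known theorems on random surfaces do not cover this problem. They treat one height variable with convex or monotone nearest-neighbour potentials [8], or finite-range interactions at low temperature [9]. We use instead *reflection positivity* [10], together with the monotonicity in momentum space that it implies [11]. Related spectral methods have recently determined the scaling limits of six-vertex and Lipschitz heights [12]. Lattice mirrors have also been shown to enforce rotation invariance in spin models [13, 14], and the use of positive perturbations to pass between differently oriented tori appears in [13]. What we add is positivity and an area bound for the string action, an infrared bound that needs only a finite mean square slope, and the resulting pointwise asymptotics.

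As in [3], we use the Gauss map $\mathbf x(\sigma)=(\sigma_1,\sigma_2,\phi(\sigma))$, where $\phi$ has $N=D-2$ components. Let $X=\partial_1\mathbf x\wedge\partial_2\mathbf x$, so that $|X|=\sqrt g$ is the area element. After the Kalb–Ramond field is integrated out, and before any expansion, the action is

$$
S=\frac\kappa2\int d^2\sigma\int d^2\sigma'\;X(\sigma)\cdot X(\sigma')\;Y\big(\sigma-\sigma',\phi(\sigma)-\phi(\sigma')\big),\tag{1}
$$

$$
Y(\sigma,h)=\int_k e^{ik\cdot h}\,(m^2+k^2-\partial^2)^{-1}(\sigma),\qquad \int_k\equiv\int\frac{d^Nk}{(2\pi)^N}\,e^{-k^2/\Lambda^2}.\tag{2}
$$

For $\Lambda=\infty$, $Y$ is the $D$-dimensional Yukawa function. As in [3] we regulate it in the transverse directions, here by a Gaussian form factor that gives the string a thickness $1/\Lambda$. For $D=3$ this is unnecessary, and we also allow $\Lambda=\infty$. The Green's function in (2) is a Bessel function $K_0$, whose decay gives in all cases

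$$
|\partial_h^nY(\sigma,h)|\le K\,|\sigma|^{-1-n}e^{-m|\sigma|/2},\qquad n=0,1,2.\tag{3}
$$

Throughout, $c$ and $K$ denote positive constants that are independent of the size of the system and may change from line to line.

To second order in $\phi$, the action (1) has the kernel

$$
\kappa\int_k\Big(1-\frac{k^2}{N(m^2+k^2)}\Big)\frac{p^2}{m^2+k^2+p^2}.\tag{4}
$$

Its $p^4$ coefficient is negative, so the regulated model retains the *negative stiffness*.

The functional integral also needs a world-sheet cutoff. We take a square lattice $\mathbb Z^2$ in the reference plane, with its spacing as the unit of length. Its symmetry lines, which we call *mirrors*, are

$$
\sigma\cdot d\in\tfrac12|d|^2\,\mathbb Z,\qquad d\in\{e_1,\;e_2,\;e_1+e_2,\;e_1-e_2\}.\tag{5}
$$

They cut each unit square into eight triangles. We take $\phi$ continuous and affine on each triangle, and integrate over its vertex values with Lebesgue measure, holding one vertex fixed. The slopes are unrestricted. We use tori $\Omega$ of two shapes, with periods $Le_1,Le_2$ or $L(e_1\pm e_2)$. In (1), $\sigma$ runs over $\Omega$ and $\sigma'$ over the plane.

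Since phases might coexist, we select the infinite surface by a vanishing perturbation. Let $G_\mu$ be the Green's function of mass $\mu$ on $\mathbb Z^2$, normalized by $G_\mu(0)=1$. At large $\mu$,

$$
G_\mu(x)\sim\binom{|x_1|+|x_2|}{|x_1|}\mu^{-2|x_1|-2|x_2|},
$$

which determines $x$ up to the symmetries of the square. By analyticity, for all but countably many $\mu$ the function $G_\mu$ takes different values on inequivalent sites. We fix one such function $G$ and add to the action

$$
\delta S=\sum_{x\in\Omega}\sum_{y\in\mathbb Z^2}V(x-y)\,|\phi(x)-\phi(y)|^2,\qquad V=\sum_{n\ge1}t_nG^n,\quad 0<t_n<2^{-n},\tag{6}
$$

where $x$ and $y$ are sites of $\mathbb Z^2$. By a *state* we mean any limit obtained, along subsequences, by taking $L\to\infty$ and then $t\to0$. The values of $t$ avoid a set of measure zero specified below.

We study the roughness and the tangent correlation,

$$
U(x)=\langle|\phi(x)-\phi(0)|^2\rangle,\qquad g_{ab}(x)=\langle\nabla_a\phi(x)\cdot\nabla_b\phi(0)\rangle,
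$$

where $\nabla_a\phi(x)=\phi(x+e_a)-\phi(x)$. Our result is the following.

*For every $D\ge3$ and all $\kappa,m,\Lambda>0$, states exist. In each of them the mean area per unit reference area is finite, and there is a constant $0<T<\infty$ such that, as $|x|\to\infty$ in any direction,*

$$
U(x)=\frac{D-2}{\pi T}\,\ln|x|\,\big(1+o(1)\big),\tag{7}
$$

$$
g_{ab}(x)=\frac{D-2}{2\pi T}\,\frac1{|x|^2}\Big(\delta_{ab}-2\,\frac{x_ax_b}{|x|^2}\Big)+o\Big(\frac1{|x|^2}\Big).\tag{8}
$$

The proof starts from two exact properties of the action. The first is that it *dominates the area*, although oppositely oriented sheets attract. Put $j_k=Xe^{ik\cdot\phi}$ and $Q_k=m^2+k^2-\partial^2$. Then $S=\frac\kappa2\int_k(j_k,Q_k^{-1}j_k)$, and for any test function $f$,

$$
(j_k,Q_k^{-1}j_k)\ge2\,{\rm Re}\,(f,j_k)-(f,Q_kf).
$$

On each triangle $\triangle$, take $f$ to be a multiple of $j_k$ times a fixed real bump that vanishes on the edges. The triangles decouple, and optimizing the multiples gives

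$$
(j_k,Q_k^{-1}j_k)\ge c\sum_\triangle\frac{g_\triangle}{1+k^2+\sum_a(k\cdot\partial_a\phi)^2}.
$$

The quadratic form $k^2+\sum_a(k\cdot\partial_a\phi)^2$ has determinant $g_\triangle$. The ellipsoid on which it is at most one therefore has volume proportional to $g_\triangle^{-1/2}$, and it lies in $|k|\le1$. Integrating over this ellipsoid, we find for every configuration

$$
S\ge c_0\,{\rm Area},\qquad c_0>0.\tag{9}
$$

The second property is *reflection positivity*. Let $\theta$ be the reflection in a mirror parallel to a side of $\Omega$. Use coordinates $s$ across the mirror and $\xi$ along it, so that $\theta$ fixes the two lines $s=0$ and $s=H$. Let $\mathbf y=(\xi,\phi)$, with conjugate momentum $P=(q,k)$. The Fourier components of $X$ are

$$
E_j(s)=\int d\xi\,\partial_\xi y_j\,e^{iP\cdot\mathbf y},\qquad M_{jl}(s)=\int d\xi\,(\partial_sy_j\,\partial_\xi y_l-\partial_sy_l\,\partial_\xi y_j)\,e^{iP\cdot\mathbf y}.
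$$

Under $\theta$, $E$ is even and $M$ is odd. Integration by parts in $\xi$ gives the conservation law $\partial_sE_j=iP_lM_{lj}$.

With $\omega^2=m^2+P^2$, the propagator between $s$ and $-s'$, for $0<s,s'<H$, is

$$
\frac{e^{-\omega(s+s')}+e^{-\omega(2H-s-s')}}{2\omega(1-e^{-2\omega H})}.
$$

The part of $S$ that couples the two halves is thus a positive combination of terms ${\rm Re}\,(\bar E^-\!\cdot E^+-\bar M^-\!\cdot M^+)$. Here $E^+$ and $M^+$ are the integrals of $E$ and $M$ over $0<s<H$ with weight $e^{\mp\omega s}$. The superscript $-$ denotes the same functionals of the reflected surface.

By the conservation law, $E^+=b\pm iP\cdot M^+/\omega$, where $b$ depends only on the heights on the two fixed lines. The same holds for $E^-$, with the same $b$. Up to terms depending on one closed half only, the coupling is therefore

$$
-\,{\rm Re}\Big[\bar M^-\!\cdot M^+-\frac{(P\cdot\bar M^-)\cdot(P\cdot M^+)}{m^2+P^2}\Big].\tag{10}
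$$

Since $|P\cdot M|\le|P||M|$, the bracket is a positive Hermitian form.

The perturbation has the same structure. Call a function $W$ on $\mathbb Z^2$ *mirror positive* if, for each mirror, the matrix $W(x-\theta y)$ is positive semidefinite for $x,y$ on one closed side. Each $G_\mu$ is mirror positive, being the covariance of a nearest-neighbour ferromagnet [10]. Products preserve the property by Schur's theorem, so $V$ has it too. It survives periodization, because each image across the torus is a reflection in a parallel mirror. With the fixed vertex placed on the mirror, $\delta S$ couples the halves through $-4\sum V_{\rm per}(x-\theta y)\,\phi(x)\cdot\phi(\theta y)$, which has the same sign as (10).

Now fix the heights on the two lines and expand the exponential of the coupling. Every term is a square. Hence

$$
\langle F\;(F\circ\theta)\rangle\ge0\tag{11}
$$

for every real function $F$ of the height differences in one closed half.

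Positivity implies the chessboard estimate [10], which states the following. Let the mirrors parallel to the sides cut $\Omega$ into $n$ blocks, and let $F\ge0$ depend on one block. Then $\langle F\rangle\le\langle\prod_bF_b\rangle^{1/n}$, where $F_b$ is the reflected copy of $F$ in block $b$.

We apply it to the exponential of $c_0/2$ times the area above a block. By (9),

$$
\langle e^{c_0{\rm Area}/2}\rangle\le Z^{-1}\int d\phi\;e^{-c_0{\rm Area}/2}.
$$

Since $\sqrt g\ge|\partial\phi|$, integration along a spanning tree bounds the last integral by $e^{K|\Omega|}$. Restricting all heights to a unit ball gives $Z\ge e^{-K|\Omega|}$. Thus, on every triangle and uniformly in $L$ and $t$,

$$
\langle e^{c\sqrt g}\rangle\le K.\tag{12}
$$

The mean area and all moments of the slopes are bounded. In particular, states exist by compactness, and $U(x)\le K|x|^2$.

Each torus is positive in only two of the four families of mirrors. We therefore show next that *the two shapes give the same $U$*, starting with their free energies.

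Let $d$ be parallel to a side of $\Omega$. Two different increments $\phi(jd+d)-\phi(jd)$ are minus each other's mirror images, so by (11) their correlation is at most zero. Hence $U(jd)\le jU(d)$. With $\phi(0)=0$, this gives $\langle|\phi|^2\rangle\le KL$ everywhere on $\Omega$. By (12) we also have $\langle|\phi|^6\rangle\le KL^6$, and Schwarz's inequality yields $\langle|\phi|^4\rangle\le KL^{7/2}$.

Cut $\Omega$ open into a square and surround it by a frame of width about $L^{7/8}$. Continue $\phi$ periodically into the frame, and multiply it there by a cutoff that falls linearly to zero. Then $1+|\partial\phi|^4$ has bounded mean on every triangle, including those of the frame.

Tile a much larger torus $\Omega'$, of either shape, with such framed squares carrying independent configurations, and set $\phi=0$ on the negligible remainder. Let each vertex that is not an independent variable move in a unit ball around the value so prescribed. This parametrizes part of the integral $Z'$ with unit Jacobian.

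By (3) and (6), a term of the action coupling two triangles or sites at distance $r$ is bounded by $Ke^{-cr}$ times the sum of $1+|\partial\phi|^4$ along a path joining them. The action on $\Omega'$ differs from the sum of the torus actions of the tiles only by such terms that reach a frame or the remainder. Their mean is $O(L^{15/8})$ per tile. Jensen's inequality therefore gives

$$
\liminf_{|\Omega'|\to\infty}\frac{\ln Z'}{|\Omega'|}\ge\frac{\ln Z}{|\Omega|}-KL^{-1/8}.\tag{13}
$$

It follows that the free energy density has the same limit for both shapes.

This limit is concave in each $t_n$. For almost every $t$, with respect to the product of uniform measures, all its partial derivatives exist. These are the values of $t$ that we use. At such points the finite-volume derivatives $\sum_xG(x)^nU(x)$ converge to the derivatives of the limit. The difference $\delta U$ of any two limits of $U$, one for each shape, thus obeys

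$$
\sum_xG(x)^n\,\delta U(x)=0\qquad\text{for all }n\ge1.
$$

If $\delta U\ne0$, the sites with the largest $G$ among those where it is non-zero dominate as $n\to\infty$. These sites are all equivalent, so their contributions cannot cancel. Hence $\delta U=0$.

Letting $t\to0$, we conclude that in every state $U$ has the symmetry of the square and satisfies

$$
\sum_{x,y}\rho(x)\rho(y)\,U(x-\theta y)\le0\tag{14}
$$

for *every* mirror. Here $\rho$ is any real, finitely supported function on one closed side with $\sum\rho=0$.

We now derive an *infrared bound* from (14). Let $W$ be mirror positive, exponentially decaying and symmetric under the group of the square. Write its Fourier transform $\hat W$ in terms of momenta $u$ across and $v$ along a mirror. For an axis, $(u,v)=(p_1,p_2)$. For a diagonal, $(u,v)=\frac12(p_1+p_2,\,p_1-p_2)$.

At fixed $v$ we have $\hat W=\sum_nw_{|n|}e^{inu}$, and positivity says that the matrix $w_{i+j}$, $i,j\ge0$, is positive semidefinite. A decaying sequence with this property is the moment sequence of a positive measure on $(-1,1)$ [15]. Thus

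$$
\hat W=\int d\nu_v(\lambda)\,\frac{1-\lambda^2}{(1-\lambda)^2+4\lambda\sin^2(u/2)}.\tag{15}
$$

For an axis, the mirror half-way between sites makes $w_{i+j+1}$ positive semidefinite as well, so that $\lambda\ge0$. As in [11], two monotonicity properties follow:

i) $\hat W$ decreases with $|p_1|$ and with $|p_2|$ in the Brillouin zone;

ii) $(1-\cos u)\hat W$ increases with $u\in[0,\pi]$, both for axes and for diagonals.

Set $\epsilon(p)=4-2\cos p_1-2\cos p_2$. For $0\le p_2\le p_1\le\pi$ these properties give

$$
\epsilon(p)\hat W(p)\le4(1-\cos p_1)\,\hat W(p_1,0)\le8\,\hat W(\pi,0).
$$

The point $(\pi,0)$ has diagonal coordinates $u=v=\pi/2$. Increasing $u$ by $a\le\pi/2$ gives

$$
\hat W(\pi,0)\le2\hat W(\pi+a,a)=2\hat W(\pi-a,a).
$$

By i), it follows that $\hat W\ge\frac12\hat W(\pi,0)$ throughout the region $|p_1|+|p_2|\le\pi$. The integral of $\epsilon/(2\pi)^2$ over this region is $2-8/\pi^2$. The integral of $\epsilon\hat W/(2\pi)^2$ over the whole zone is $4[W(0)-W(e_1)]$. Therefore

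$$
\epsilon(p)\hat W(p)\le\frac{32}{1-4/\pi^2}\,[W(0)-W(e_1)]\le54\,[W(0)-W(e_1)].\tag{16}
$$

For $p\in[0,\pi]^2$, i) and ii) also give

$$
|\partial_1\hat W|+|\partial_2\hat W|=-(\partial_1+\partial_2)\hat W\le\cot\Big(\frac{p_1+p_2}4\Big)\hat W\le\frac{4\hat W}{|p|}.\tag{17}
$$

Schoenberg's theorem [15] states that a symmetric kernel which is negative on functions of zero sum becomes positive semidefinite under $U\mapsto e^{-\eta U}$, $\eta>0$. By (14), we may thus take $W=e^{-\eta U}G_\mu$. In two dimensions $G_\mu(x)\to1$ as $\mu\to0$. We can therefore let $\mu$ tend to zero with $\eta$ so fast that $(1-W(x))/\eta\to U(x)$ for every $x$.

By (16) and (17), $\hat W/2\eta$ converges along a subsequence, uniformly away from $p=0$. Its limit $C(p)$ inherits i) and ii), and dominated convergence gives

$$
U(x)=2\int\frac{d^2p}{(2\pi)^2}\,(1-\cos p\cdot x)\,C(p),\qquad \epsilon(p)\,C(p)\le27\,U(e_1),\qquad|\partial C|\le\frac K{|p|^3}.\tag{18}
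$$

Fluctuations of all wavelengths are thus controlled by the mean square slope, which is finite by (12).

The matching *lower bound* is of Mermin–Wagner type [16]. Let $\psi$ be a finitely supported function on $\mathbb Z^2$, extended to the other vertices by averaging. Let $\mathcal D$ be the derivative under $\phi^1\to\phi^1+a\psi$ at $a=0$. Put $F=\sum\nabla\psi\cdot\nabla\phi^1$, so that $\mathcal DF=\sum|\nabla\psi|^2$. With $S'=S+\delta S$, integration by parts gives

$$
\mathcal DF=\langle F\,\mathcal DS'\rangle,\qquad\langle(\mathcal DS')^2\rangle=\langle\mathcal D^2S'\rangle.
$$

In (1), each $\mathcal D$ produces a factor $\partial\psi(\sigma)$, $\partial\psi(\sigma')$ or $[\psi(\sigma)-\psi(\sigma')]\,\partial_h$, times a polynomial in the slopes. We use (3), (12) and

$$
\int d^2\sigma\,|\psi(\sigma+r)-\psi(\sigma)|^2\le|r|^2\int d^2\sigma\,|\partial\psi|^2,
$$

and treat $\delta S$ in the same way. This gives $\langle\mathcal D^2S'\rangle\le K\sum|\nabla\psi|^2$, and by Schwarz's inequality $\langle F^2\rangle\ge c\sum|\nabla\psi|^2$. In momentum space, by $O(N)$ symmetry, this reads $\int\epsilon^2C|\hat\psi|^2\ge c\int\epsilon|\hat\psi|^2$ for all $\psi$. Hence $\epsilon C\ge c$. By ii), the limit

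$$
A=\lim_{p_1\to0}p_1^2\,C(p_1,0)\tag{19}
$$

exists, and $0<A\le27\,U(e_1)$. We define $T=N/A$.

We next show that *rotation invariance is restored*, so that (19) holds in every direction. By (18), the functions $\delta^2C(\delta p)$ have locally uniform subsequential limits $C_0(p)\le K/p^2$ as $\delta\to0$. By (15) and Helly's selection theorem, each limit has, at fixed $v\ne0$, the form

$$
C_0=\int_{[0,\infty]}d\nu(b)\,\frac{b+1}{b+u^2},\qquad\nu\ge0,\tag{20}
$$

both for axes and for diagonals. Negative $\lambda$ do not contribute in the diagonal case. Indeed, their part of (15) increases with $u$, so it is bounded by its value at $u=\pi/2$, where $\epsilon=4$ and (16) applies. The factor $\delta^2$ then removes it.

Define

$$
h(\tau,\vartheta)=e^{2\tau}C_0(e^\tau\cos\vartheta,e^\tau\sin\vartheta),\qquad R(\tau,z)=e^{2\tau}C_0(e^\tau z,e^\tau).
$$

By (20), $R$ is analytic for ${\rm Re}\,z>0$. Since $|b+z^2|\ge(b+|z|^2)\cos\arg z$, it obeys

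$$
|R(\tau,z)|\le\frac K{(1+|z|^2)\cos\arg z}.\tag{21}
$$

Now smooth $h$ over scales. For $0<\vartheta<\pi/2$,

$$
\tilde h(\tau,\vartheta)\equiv\int d\tau'\,e^{-(\tau-\tau')^2}h(\tau',\vartheta)=\frac1{\sin^2\vartheta}\int d\tau'\,e^{-(\tau+\ln\sin\vartheta-\tau')^2}R(\tau',\cot\vartheta).
$$

The right-hand side is analytic in $\vartheta=\alpha+i\beta$ for $0<\alpha<\pi/2$. In this strip $|{\rm Im}\ln\sin\vartheta|<\pi/2$, and

$$
|\sin\vartheta|^2\,(1+|\cot\vartheta|^2)=\cosh2\beta,\qquad\cos\arg\cot\vartheta\ge\frac{\sin2\alpha}{\cosh2\beta}.
$$

Hence (21) gives $|\tilde h|\le K/\sin2\alpha$. The diagonals give in the same way analyticity for $|\alpha|<\pi/4$, with $|\tilde h|\le K/\cos2\alpha$.

These strips and their translates by the period $\pi/2$ cover the plane. The continuations agree on the overlaps, since they agree for real $\vartheta$. Moreover, one of $|\sin2\alpha|$ and $|\cos2\alpha|$ is always at least $1/\sqrt2$. So $\tilde h$ is a bounded entire function of $\vartheta$, and by Liouville's theorem it is constant.

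Gaussian smoothing is injective on bounded continuous functions, so $h$ too is independent of $\vartheta$. By (19) it equals $A$. This holds for every subsequential limit, and we obtain

$$
\lim_{p\to0}p^2\,C(p)=A=\frac{D-2}T.\tag{22}
$$

It remains to return to position space. Let $|x|$ and $|y|$ be large and of the same order $\ell$. Split the integral (18) for $U(x)-U(y)$ with a smooth cutoff at $|p|\approx n/\ell$. One integration by parts bounds the outer part by $K/n$. In the inner part we may use (22) as $\ell\to\infty$. Letting $n\to\infty$ afterwards gives

$$
U(x)-U(y)=\frac A\pi\ln\frac{|x|}{|y|}+o(1).\tag{23}
$$

Summing over successive doublings of the distance proves (7).

To prove (8) we must differentiate (23) twice, and positivity again makes this possible. Write $\Delta_dU(x)=U(x+d)-2U(x)+U(x-d)$, and let $\theta$ be the reflection in the mirror through the origin normal to $d$. Every site is of the form $jd+y$, with $y\cdot d=0$ for an axis and $y\cdot d\in\{0,1\}$ for a diagonal. In either case $y'=y-\theta y$ is $0$ or $d$. Set

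$$
a_j=-\Delta_dU(jd)-2\Delta_dU(jd+y)-\Delta_dU(jd+y').
$$

Apply (14) to linear combinations of the translates, by non-negative multiples of $d$, of $\delta_d-\delta_0+\delta_{y+d}-\delta_y$. Using the mirrors through $0$ and $-d/2$, we find that the matrices $a_{i+j+1}$ and $a_{i+j+2}$, $i,j\ge0$, are positive semidefinite. The sequence is also bounded. Hence [15]

$$
a_j=\int_0^1d\nu(\lambda)\,\lambda^{j-1},\qquad j\ge1,\quad\nu\ge0,\tag{24}
$$

and in particular $a_j$ decreases with $j$.

A second difference with a long step is a weighted average of second differences with unit step. When the latter are monotone, each is bracketed by such averages taken just before and just after it. Thus (23) determines the asymptotics of $a_j$ whenever $|y|\le Kj$. Taking first $y=0$ and then subtracting, we get

$$
\Delta_dU(x)=\frac A\pi\,(d\cdot\partial)^2\ln|x|+o(|x|^{-2}),\tag{25}
$$

uniformly in every cone $|x\cdot d|\ge c|x|$.

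For any direction of $x$, this covers at least three of the four vectors $d$, including one axis. Denote the four operators by $\Delta_1,\Delta_2,\Delta_\pm$. Taking differences of (25) for that axis shows that $\Delta_1\Delta_2U=o(|x|^{-2})$. The identity

$$
\Delta_++\Delta_-=2\Delta_1+2\Delta_2+\Delta_1\Delta_2
$$

then gives (25) for the fourth vector as well.

Finally, $g_{11}=\frac12\Delta_1U$ and $g_{22}=\frac12\Delta_2U$, while

$$
g_{12}(x)=\tfrac12\big[U(x+e_1)+U(x-e_2)-U(x)-U(x+e_1-e_2)\big].
$$

The last expression equals $\frac18(\Delta_+-\Delta_-)U$ plus differences of $\Delta_1U$ and $\Delta_2U$, which are $o(|x|^{-2})$. Thus $g_{ab}=\frac A{2\pi}\partial_a\partial_b\ln|x|+o(|x|^{-2})$. This is (8), and the proof is complete.

By (7), the mean square distance in the embedding space is $|x|^2+O(\ln|x|)$. The world-sheet therefore has Hausdorff dimension two in the sense of [5]. Its broadening has the form predicted by effective string theory [7], which is here derived from the non-local action.

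The correlations (8) are *long-range*: there is no correlation length, and $\sum_x|g_{ab}(x)|$ diverges for each component, although the leading term cancels in the trace. Slopes along the line joining two points are anti-aligned, while slopes across it are aligned. Equation (24) with $y=0$ shows that $-g_{11}(j,0)$ is positive and decreasing for all $j\ge1$, so this correlation oscillates at no distance. The oscillating law of [3] was obtained from the pole of a truncated propagator $1/(t-sp^2)$. That function changes sign, and it has no counterpart in the exact $C(p)$.

We close with the limits of the result. Like [3–6], it concerns surfaces in the Gauss map, so overhangs are excluded. Our cutoffs are arbitrary but fixed, and they are tied to the reference plane, whereas [3] cuts off the intrinsic momentum. We have not taken a continuum limit or the Coulomb limit $m\to0$, and we have not shown that the state is unique. The tension $T$ is defined through the amplitude (22). Within these limits, the sign of the stiffness plays no role in the proof, and a positive Nambu–Goto term can be added without affecting any step. The frustration caused by negative stiffness can change the value of $T$, but at no coupling can it drive $T$ to zero or destroy the smooth phase.
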